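# Coupled Domain–Boundary Galerkin Methods for Maxwell's Equations: Error Bounds without Stability Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric coupling of finite and boundary elements for electromagnetic scattering by a lossless Lipschitz body of any topology, with bounded measurable coefficients. For edge elements we prove that the trace-norm error of the scattering matrix, averaged over the frequencies in $[K,2K]$, is bounded by the mean square best approximation error of the exact solutions. The constant is the same for all $0<K<\infty$. No resolvent bound, nontrapping condition or smoothness is assumed, and a fixed number of elements per wavelength suffices. For piecewise smooth bodies and elements of order $p$ the bound is $K^3((1+K)h)^{2p}$. We also prove quasi-optimality of the fields at every small frequency, with no restriction on the mesh width. Finally, for arbitrary conforming subspaces, including those with spurious modes, the scattering matrix converges at twice the approximation rate outside a small set of frequencies.

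## 1. Introduction

Consider a dielectric body filling a bounded Lipschitz domain $\Omega\subset\mathbb R^3$, with boundary $\Gamma$, outer normal $n$ and exterior $\Omega'=\mathbb R^3\setminus\overline\Omega$. The permittivity $\epsilon$ and the permeability $\mu$ are measurable, real symmetric matrix fields. They equal the identity in $\Omega'$, and for some $\alpha\ge1$
$$\alpha^{-1}\le\epsilon\le\alpha,\qquad \alpha^{-1}\le\mu\le\alpha .$$

**Remark 1.** The body may have handles and voids, and it may trap waves. The absence of losses is used throughout, because the proofs rest on the spectral theorem.

A tangential density $g\in L^2_t(\mathbb S^2)$ generates the incident field $E^i_g(x)=\int_{\mathbb S^2}g(\theta)e^{i\kappa\theta\cdot x}d\theta$ of frequency $\kappa>0$.

> **Transmission Problem.** Find $E\in H_{\rm loc}(\operatorname{curl},\mathbb R^3)$ with
> $$\operatorname{curl}\mu^{-1}\operatorname{curl}E-\kappa^2\epsilon E=0\quad\text{in }\mathbb R^3,\tag{1.1}$$
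> such that $E-E^i_g$ is radiating in the sense of Silver–Müller.

The scattered field behaves like $|x|^{-1}e^{i\kappa|x|}E_\infty(x/|x|)$. All far fields are collected in the unitary *scattering matrix*
$$S(\kappa)g=g+\frac{i\kappa}{2\pi}E_\infty.\tag{1.2}$$

A standard way to discretize (1.1) is Costabel's symmetric coupling [11]. Hiptmair [17] proved that it is quasi-optimal with edge elements, at a fixed non-resonant frequency and on sufficiently fine meshes. Schulz and Hiptmair [26] extended the continuous theory to the Hodge–Helmholtz equation for the potentials, with the aim of a Galerkin method that is robust at low frequency. Both works use compactness arguments, which give no control of the constants as $\kappa$ varies.

Frequency-explicit results are known in related settings. Melenk and Sauter [22] treat constant coefficients in a ball, and Melenk, Perugia and Rieder [21] treat a coupling for the Helmholtz equation. The sharpest bounds for edge elements of fixed order $p$ are due to Chaumont-Frelet, Galkowski and Spence [8]. They concern piecewise smooth media in a truncated domain and require $(\kappa h)^{2p}C_{\rm sol}(\kappa)$ to be small, where $C_{\rm sol}$ is the norm of the solution operator. Without trapping one expects $C_{\rm sol}\sim\kappa$. Already for a dielectric ball, however, it can exceed every power of $\kappa$ along a sequence. For scalar waves, Lafontaine, Spence and Wunsch [18] showed that it is polynomially bounded at most frequencies, with a much larger exponent. On coarse meshes the discrete problem can be singular [9].

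### 1.1. Our contributions

Let $S_h$ be the scattering matrix computed by the coupled Galerkin method. We prove three estimates that contain no stability constant.

**(A) All frequency ranges** (Theorem 5.5). For edge elements, every $K>0$ and $Kh\le c$,
$$\frac1K\int_K^{2K}\|S-S_h\|_1\,d\kappa\le C\,\mathcal E_K^2 .$$
Here $\|\cdot\|_1$ is the trace norm, and $\mathcal E_K^2$ is the spectral sum of the squared best approximation errors of the exact solutions with frequency comparable to $K$. The constants do not depend on $K$, and they depend on the material only through $\alpha$.

For piecewise smooth bodies and $K\ge1$, the mean square far field error is therefore $O(K(Kh)^{2p})$, however strong the trapping (Corollary 5.6). This is the order of the phase error that edge elements accumulate over a unit distance in empty space [1].

**(B) Low frequencies** (Theorem 5.7). For $0<\kappa\le\kappa_0$ no averaging is needed. The method is uniquely solvable for every mesh width and every topology. It is quasi-optimal, uniformly in $\kappa$, in a norm that controls both the electric and the magnetic field.

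**(C) Arbitrary subspaces** (Theorem 5.8). Discrete compactness is necessary for a spurious-free approximation of Maxwell's equations [7]. We show that the scattering matrix converges in measure without it, at twice the approximation rate.

By Remark 2, (A) and (C) also hold for the discretized Hodge–Helmholtz coupling of [26]. The proofs build on the following known ideas:

▷ Laliena and Sayas [19] read a Galerkin boundary element method as a transmission problem with modified interface conditions. Hassell and Sayas [16] showed that for a symmetric coupling this problem conserves energy.

▷ Birman and Krein [4] bounded the energy integral of the trace norm of $S-\mathrm{Id}$ by the trace norm of the perturbation. We use the stationary formula for $S$ [28] and a counting estimate of the kind found in the theory of the spectral shift [15, 25].

▷ Galkowski and Spence [14] use a spectral cut-off to separate an elliptic part of the problem from the rest.

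The Birman–Krein bound does not apply here. As a perturbation of the Maxwell resolvent, discretization is neither small nor compact, and finite and boundary elements contribute with opposite signs. We show that its restriction to a frequency band is Hilbert–Schmidt, with norm controlled by $\mathcal E_K$. The remaining part can be inverted uniformly, up to a defect that is again controlled by $\mathcal E_K$.

## 2. Preliminaries

Inner products and pairings are linear in the first argument and antilinear in the second. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The dimension of the spectral subspace of $|T|$ for $(s,\infty)$ is denoted by $\nu(s;T)$. We fix an open ball $B\supset\overline\Omega$.

Constants, including those hidden in $\lesssim$, depend only on $\Omega$, $\alpha$ and, where they occur, the finite element parameters listed in Section 4.

### 2.1. Trace spaces

Let $\mathbf V=H(\operatorname{curl},\Omega)$ and $\mathbf X=H^{-1/2}(\operatorname{div}_\Gamma,\Gamma)$. We use the traces $\gamma_tE=n\times(E\times n)$ and $\gamma_RE=n\times\operatorname{curl}E$, with a superscript $-$ from $\Omega$ and $+$ from $\Omega'$. The space $\mathbf X$ is dual to $\gamma_t\mathbf V$ through Green's formula [6]
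$$\langle n\times M,\gamma_tE\rangle=(\operatorname{curl}M,E)_\Omega-(M,\operatorname{curl}E)_\Omega.\tag{2.1}$$
For $K>0$ put
$$\|E\|_K^2=\|E\|_\Omega^2+K^{-2}\|\operatorname{curl}E\|_\Omega^2,\qquad \|\lambda\|_{K,\Gamma}=\sup_{\|E\|_K=1}K^{-2}|\langle\lambda,\gamma_tE\rangle|.$$
Then $\|n\times M\|_{K,\Gamma}\le K^{-1}\|M\|_K$. The product norm on $\mathbf V\times\mathbf X$ is also written $\|\cdot\|_K$.

**Lemma 2.1.** *There is a linear map $\mathsf E:\mathbf V\to H(\operatorname{curl},\Omega')$, with values supported in $B$, such that $\gamma_t^+\mathsf EE=\gamma_tE$ and*
$$\|\mathsf EE\|\lesssim\|E\|,\qquad\|\operatorname{curl}\mathsf EE\|\lesssim\|\operatorname{curl}E\|+\operatorname{dist}_{L^2}(E,\nabla H^1(\Omega)).$$

*Proof.* Split $E=\nabla\psi+E_1$ orthogonally in $L^2$, with $\psi$ of mean zero. Extend $\psi$ in $H^1$. Extend $E_1$ as a one-form, by Lipschitz reflection and a partition of unity. ∎

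### 2.2. Boundary potentials

Let $G_\kappa(x)=e^{i\kappa|x|}/4\pi|x|$, and let $\Psi_\kappa$ be the single layer potential with this kernel. For $(E,\lambda)\in\mathbf V\times\mathbf X$, the Stratton–Chu potential
$$\mathcal P_\kappa(E,\lambda)=\operatorname{curl}\Psi_\kappa(n\times E)+\Psi_\kappa\lambda+\kappa^{-2}\nabla\Psi_\kappa\operatorname{div}_\Gamma\lambda$$
is a radiating solution of $\operatorname{curl}\operatorname{curl}F=\kappa^2F$ in $\mathbb R^3\setminus\Gamma$. Its jumps are [6]
$$\gamma_t^+F-\gamma_t^-F=\gamma_tE,\qquad\gamma_R^+F-\gamma_R^-F=\lambda.$$

We therefore work with pairs $u=(E,F)$ in the spaces
$$\mathcal H=L^2(\Omega;\epsilon\,dx)\times L^2(\mathbb R^3),\qquad\mathcal X=\mathbf V\times H(\operatorname{curl},\mathbb R^3\setminus\Gamma).$$
For pairs, unmarked norms and inner products are those of $\mathcal H$. We set $\mathsf du=(\mu^{-1/2}\operatorname{curl}E,\operatorname{curl}F)$, measured in unweighted $L^2$, and
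$$(u,w)_{\mathcal X}=(u,w)+K^{-2}(\mathsf du,\mathsf dw).$$
Closed subspaces $\mathbf V'\subset\mathbf V$ and $\mathbf X'\subset\mathbf X$ define the closed subspace
$$\mathcal W(\mathbf V',\mathbf X')=\{(E,F)\in\mathcal X:\ E\in\mathbf V',\ \gamma_t^+F-\gamma_t^-F=\gamma_tE,\ \langle\xi,\gamma_t^-F\rangle=0\ \ \forall\xi\in\mathbf X'\}.$$

### 2.3. Scattering solutions

The space $\mathcal W=\mathcal W(\mathbf V,\mathbf X)$ is $H(\operatorname{curl},\mathbb R^3)\times H_0(\operatorname{curl},\Omega)$ after regrouping components. The form $(\mathsf du,\mathsf dw)$ on $\mathcal W$ defines a self-adjoint operator $\mathsf L\ge0$ in $\mathcal H$. It is the direct sum of the Maxwell operator of (1.1) and that of the empty, perfectly conducting cavity $\Omega$.

Call a field *decaying* if, outside some ball, it is smooth and decays exponentially with all derivatives. We use the limiting absorption principle for bounded measurable coefficients [23, 24] in the following form.

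- The positive eigenvalues $\kappa_j^2$ of $\mathsf L$ have finite multiplicity and do not accumulate in $(0,\infty)$. We write $\mathcal N=\{\kappa_j\}$.
- For $\kappa\notin\mathcal N$ and decaying $f$, the equation $(\mathsf L-\kappa^2)w=f$ has exactly one radiating solution. It is the limit $(\mathsf L-\kappa^2-i0)^{-1}f$, which exists in $L^2((1+|x|)^{-2}dx)$ with bounds locally uniform in $\kappa$.

We choose orthonormal eigenfunctions $u_j$, each of which is a trapped mode of (1.1) or a cavity mode. They have compact support by Rellich's lemma.

Let $u_g$ be the solution of (1.1), regarded as a pair with $F=E$ in $\Omega'$ and $F=0$ in $\Omega$. Let $u(\kappa,\theta,\tau)$ be the corresponding solution for the plane wave $\tau e^{i\kappa\theta\cdot x}$. Green's formula on large spheres shows that the far field of $w=(\mathsf L-\kappa^2-i0)^{-1}f$ satisfies
$$4\pi(w_\infty,Sg)=(f,u_g),\qquad\operatorname{Im}(w,f)=\kappa\|w_\infty\|^2.\tag{2.2}$$

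For a compact interval $I\subset(0,\infty)$ and a function $\rho\ge0$ of these solutions, define the spectral sum
$$\mathbb M_I[\rho]=\int_I\int_{\mathbb S^2}\sum_\tau\rho(u(\kappa,\theta,\tau))\,d\theta\,\frac{\kappa^2d\kappa}{(2\pi)^3}+\sum_{\kappa_j\in I}\rho(u_j),$$
where $\tau$ runs through an orthonormal basis of $\theta^\perp$. Stone's formula and (2.2) give, for decaying $f$,
$$\|1_I(\sqrt{\mathsf L})f\|^2=\mathbb M_I\big[|(f,u)|^2\big].\tag{2.3}$$

To each solution $u=(E,F)$ of $\mathsf Lu=\kappa^2u$ we attach the unknowns of the coupled method,
$$y=(E,\lambda)\in\mathbf V\times\mathbf X,\qquad\lambda=\gamma_R^+F-\gamma_R^-F.$$
We write $y_g=Y(\kappa)g$ when $u=u_g$. For a solution of (1.1) we also write $U=(E,H)$, where $\operatorname{curl}E=i\kappa\mu H$. Then $y=(E,i\kappa\,n\times H)$, and
$$\|y\|_K\lesssim\|U\|_\Omega\qquad\text{if }|\kappa|\lesssim K.\tag{2.4}$$

**Lemma 2.2.** *The fields $U(\kappa,\theta,\tau)\in L^2(B)$ are analytic in $\kappa\in(0,\infty)\setminus\mathcal N$, locally uniformly in all variables. There is $\kappa_*>0$, depending only on $\Omega$ and $\alpha$, such that $\mathcal N\cap(0,\kappa_*]=\emptyset$ and these fields extend holomorphically to $|\kappa|<\kappa_*$ with $\|U\|_B\lesssim1$.*

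*Proof.* Put $\mathsf m=\operatorname{diag}(\epsilon,\mu)$ and $\mathsf C(E,H)=(i\operatorname{curl}H,-i\operatorname{curl}E)$. Problem (1.1) reads $\mathsf CU=\kappa\mathsf mU$. It is equivalent to the volume integral equation in $L^2(B)$
$$U-\mathsf V_\kappa(\mathsf m-1)U=U^i,\qquad\mathsf V_\kappa f=(\nabla\operatorname{div}+\kappa^2+\kappa\mathsf C)(G_\kappa*f).$$
The operator $\mathsf V_\kappa$ is entire in $\kappa$, and $\mathsf V_\kappa-\mathsf V_0$ is compact. Moreover, $-\mathsf V_0$ is the restriction to $B$ of the orthogonal projection onto gradients in $L^2(\mathbb R^3)$. At $\kappa=0$ the Lax–Milgram lemma therefore gives an inverse bounded in terms of $\alpha$.

A Neumann series handles small $\kappa$, and the Fredholm alternative handles $\kappa\notin\mathcal N$. Finally, take $\kappa_*$ below the first positive cavity frequency. ∎

## 3. Coupled problem

Let $\mathbf V_h\subset\mathbf V$ and $\mathbf X_h\subset\mathbf X$ be any finite-dimensional subspaces. Written for the total field and in terms of potentials, the symmetric coupling of [11, 17] is the following.

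> **Symmetrically Coupled Galerkin Problem.** Find $y_h=(E_h,\lambda_h)\in\mathbf V_h\times\mathbf X_h$ such that $F_h=E_g^i+\mathcal P_\kappa(E_h,\lambda_h)$ satisfies
> $$\begin{aligned}(\mu^{-1}\operatorname{curl}E_h,\operatorname{curl}E')_\Omega-\kappa^2(\epsilon E_h,E')_\Omega+\langle\gamma_R^+F_h,\gamma_tE'\rangle&=0&&\forall E'\in\mathbf V_h,\\ \langle\xi,\gamma_t^-F_h\rangle&=0&&\forall\xi\in\mathbf X_h.\end{aligned}\tag{3.1}$$

The far field of $F_h-E^i_g$ defines $S_h(\kappa)$ as in (1.2). The best approximation error is
$$e_K(y)=\min\{\|y-y'\|_K:\ y'\in\mathbf V_h\times\mathbf X_h\}.$$

Set
$$\mathcal W_h=\mathcal W(\mathbf V_h,\mathbf X_h),\qquad\mathcal W_0=\mathcal W(\mathbf V_h,\mathbf X)=\mathcal W\cap\mathcal W_h.$$
The pair $u_h=(E_h,F_h)$ lies *locally* in $\mathcal W_h$. By this we mean that $\chi u_h\in\mathcal W_h$ for all $\chi\in C_0^\infty(\mathbb R^3)$ equal to one near $\overline\Omega$. Green's formula on both sides of $\Gamma$ and the first line of (3.1) give
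$$(\mathsf du_h,\mathsf dw)-\kappa^2(u_h,w)=\langle\lambda_h,\gamma_t^-F'\rangle\tag{3.2}$$
for all decaying $w=(E',F')\in\mathcal W(\mathbf V_h,\{0\})$. The right side vanishes for $w\in\mathcal W_h$. Exact solutions $u$ satisfy (3.2) with $\lambda$ in place of $\lambda_h$, for all decaying $w\in\mathcal W(\mathbf V,\{0\})$.

**Lemma 3.1.** *Problem (3.1) is uniquely solvable for all $\kappa$ outside a locally finite subset of $(0,\infty)$. For these $\kappa$, the operator $S_h(\kappa)$ is an isometry.*

*Proof.* The matrix of (3.1) is holomorphic in $\kappa\in\mathbb C\setminus\{0\}$. At $\kappa=i$ a homogeneous solution is decaying, and (3.2) with $w=u_h$ shows that it vanishes. So the determinant has only isolated zeros.

For real $\kappa$, take $w=\chi u_h$ with real $\chi$. The imaginary part of (3.2) says that $F_h$ has no net energy flux through large spheres. This means that $\|S_hg\|=\|g\|$. ∎

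**Remark 2.** The Hodge–Helmholtz coupling of [26], written for the total field, produces the same $S_h$. It has two more unknowns, $P\in\mathbf S_h\subset H^1(\Omega)$ and $q\in\mathbf Z_h\subset H^{-1/2}(\Gamma)$. Assume that $\nabla\mathbf S_h\subset\mathbf V_h$ and $\operatorname{div}_\Gamma\mathbf X_h\subset\mathbf Z_h$.

Its potential solves $-\Delta F=\kappa^2F$ off $\Gamma$. The function $\psi=-\operatorname{div}F$ jumps by $P$, and $n\cdot F$ jumps by $q$. The first line of (3.1) gains the term $(\epsilon\nabla P,E')_\Omega$. In addition, the interior trace of $\psi$ annihilates $\mathbf Z_h$, and
$$(P,Q)_\Omega-(\epsilon E_h,\nabla Q)_\Omega+\langle n\cdot F^+,Q\rangle=0\qquad\forall Q\in\mathbf S_h.$$
We have $\partial_n\psi=\kappa^2n\cdot F+\operatorname{div}_\Gamma\gamma_RF$, so the jump of $\partial_n\psi$ lies in $\mathbf Z_h$. Testing with $E'=\nabla Q$ gives
$$(\epsilon\nabla P,\nabla Q)_\Omega-\kappa^2(P,Q)_\Omega-\langle\partial_n^+\psi,Q\rangle=0.$$
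Thus $(P,\psi)$ solves the homogeneous scalar symmetric coupling. By the argument of Lemma 3.1, it vanishes outside a locally finite set of frequencies. What remains is (3.1).

## 4. Space decompositions

Suppose that $\Omega=\Theta(\widehat\Omega)$, where $\widehat\Omega$ is a Lipschitz polyhedron and $\Theta$ is an orientation-preserving bi-Lipschitz map of $\mathbb R^3$. Take two shape-regular tetrahedral meshes of $\widehat\Omega$, which need not be related. Let $h$ be their largest element diameter.

Let $\mathbf V_h$ and $\mathbf N_h$ be the first-kind Nédélec spaces of order $p\ge1$ on these meshes, transported to $\Omega$ as one-forms. Then $\mathbf X_h=n\times\mathbf N_h$ is the Raviart–Thomas boundary element space. We call $(\mathbf V_h,\mathbf X_h)$ an *edge element pair*. Constants may now depend on $\Theta$, $p$ and the shape regularity.

We use three standard facts. The first two hold on either mesh, with or without zero boundary conditions.

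- There are commuting projections onto the finite element de Rham complex that are uniformly bounded in $L^2$ [10, 13]. We write $\Pi$ and $\Pi^{\rm div}$ for those onto the Nédélec and Raviart–Thomas spaces, with a subscript $0$ for zero boundary conditions. On $\widehat\Omega$ one has $\|M-\Pi M\|\lesssim h\|M\|_{H^1}$.
- Every closed form differs from a discrete closed form by an exact one [3, 20]. Hence, if $\omega$ is closed, then $\omega$ minus its projection is exact.
- Every $b\in\operatorname{curl}H_0(\operatorname{curl},\widehat\Omega)$ equals $\operatorname{curl}M$ for some $M\in H^1_0(\widehat\Omega)^3$ with $\|M\|_{H^1}\lesssim\|b\|$ [12].

For $E\in\mathbf V$, let $\ell E\in\mathcal W$ be the pair $(E,F)$ with $F=0$ in $\Omega$ and $F=\mathsf EE$ in $\Omega'$.

**Lemma 4.1.** *Let $\Pi$ project onto $\mathbf V_h$. If $E\in\mathbf V$ and $\Pi E=0$, then $\|\mathsf d\ell E\|\lesssim\|\operatorname{curl}E\|$. Consequently $\widetilde\Pi u=u-\ell(E-\Pi E)$ defines a projection of $\mathcal W$ onto $\mathcal W_0$ with*
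$$\|\widetilde\Pi u\|\lesssim\|u\|,\qquad\|\mathsf d\widetilde\Pi u\|\lesssim\|\mathsf du\|.$$

*Proof.* Since curl has closed range, $E=E_0+E_1$ with $\operatorname{curl}E_0=0$ and $\|E_1\|\lesssim\|\operatorname{curl}E\|$. Then $E=(1-\Pi)E_0+(1-\Pi)E_1$, and the first term is a gradient. Now apply Lemma 2.1. ∎

The next decomposition deals with the fact that $\mathcal W_h$ is not contained in $\mathcal W$.

**Lemma 4.2.** *Every $v\in\mathcal W_h$ splits linearly as $v=v_0+v_1+v_2$, where $v_0\in\mathcal W_0$, $v_1\in\mathcal W_h$, $\mathsf dv_1=0$, and*
$$\|v_0\|+\|v_1\|\lesssim\|v\|,\qquad\|\mathsf dv_0\|\lesssim\|\mathsf dv\|,\qquad\|v_2\|\lesssim h\|\mathsf dv\|.$$

*Proof.* Let $F$ be the restriction to $\Omega$ of the second component of $v$. We first split $F$. The properties we need are invariant under pullback by $\Theta$, so for this step we may assume $\Omega=\widehat\Omega$. All projections refer to the mesh of $\mathbf N_h$.

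Put $F_0=(\Pi^{\rm div})^*F$, using the $L^2$ adjoint. Since $\gamma_tF$ annihilates $n\times\mathbf N_h$, we have for all $M\in\mathbf V$
$$(F_0,\operatorname{curl}M)=(F,\operatorname{curl}\Pi M)=(\operatorname{curl}F,\Pi M).\tag{4.1}$$
Hence $F_0\in H_0(\operatorname{curl},\Omega)$ and $\operatorname{curl}F_0=\Pi^*\operatorname{curl}F$. The remainder $r=F-F_0$ is orthogonal to the Raviart–Thomas space.

Let $F_2$ be the orthogonal projection of $r$ onto the closed space
$$\operatorname{curl}\mathbf N_h+\{b\in H_0(\operatorname{div},\Omega):\operatorname{div}b=0\},$$
and let $F_1=r-F_2$. Orthogonality to the second summand makes $F_1$ a gradient. Orthogonality to the first, together with (2.1), shows that $\gamma_tF_1$ annihilates $\mathbf X_h$.

We claim that $\|F_2\|\lesssim h\|\operatorname{curl}F\|$. The field $F_2$ is solenoidal and has a piecewise polynomial normal trace. Testing with a face bubble gives
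$$\|n\cdot F_2\|_{L^2(f)}\lesssim h_T^{-1/2}\|F_2\|_{L^2(T)}$$
on each boundary face $f$ of an element $T$; compare [2]. Let $b_h$ be the Raviart–Thomas field with this normal trace and with all other degrees of freedom zero. By scaling, $\|b_h\|\lesssim\|F_2\|$.

The field $b=(1-\Pi_0^{\rm div})(F_2-b_h)$ lies in $H_0(\operatorname{div},\Omega)$. It is solenoidal because $\operatorname{div}b_h$ is discrete, and its projection vanishes. So $b=\operatorname{curl}M$ with $M\in H_0^1(\Omega)^3$ and $\|M\|_{H^1}\lesssim\|F_2\|$. Since $F_2-b$ is a Raviart–Thomas field, (4.1) yields
$$\|F_2\|^2=(r,F_2)=(r,\operatorname{curl}M)=(\operatorname{curl}F,M-\Pi M)\lesssim h\|\operatorname{curl}F\|\,\|F_2\|.$$
This proves the claim.

Return to the original domain. For $i=1,2$, let $v_i$ have first component zero, and second component $F_i$ in $\Omega$ and $\mathsf EF_i$ in $\Omega'$. By Lemma 2.1, $\mathsf dv_1=0$. Since $\operatorname{curl}F_2=\operatorname{curl}r$ and $h\lesssim1$, we also have $\|\mathsf dv_2\|\lesssim\|\mathsf dv\|$. The second component of $v_0=v-v_1-v_2$ equals $F_0$ in $\Omega$, so $v_0\in\mathcal W_0$. All the bounds follow. ∎

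## 5. Error analysis of the coupled problem

### 5.1. Representation of the error

In this subsection the subspaces are arbitrary unless stated otherwise. Fix $K>0$. Define $\mathsf Af\in\mathcal W$ and $\mathsf A_hf\in\mathcal W_h$ by
$$(\mathsf Af,w)_{\mathcal X}=(f,w)\quad\forall w\in\mathcal W,\qquad(\mathsf A_hf,w)_{\mathcal X}=(f,w)\quad\forall w\in\mathcal W_h.$$
Both are nonnegative contractions in $\mathcal H$, and $\mathsf A=K^2(\mathsf L+K^2)^{-1}$. The frequency $\kappa$ corresponds to the spectral value
$$a=a(\kappa)=\frac{K^2}{K^2+\kappa^2}.$$
The interval $[K,2K]$ becomes $[\frac15,\frac12]$, and $|d\kappa/da|$ is comparable to $K$ there. For $\kappa\notin\mathcal N$, the outgoing resolvent is
$$\mathsf R(a)=(\mathsf A-a+i0)^{-1}=-a^{-1}-a^{-2}K^2(\mathsf L-\kappa^2-i0)^{-1}.\tag{5.1}$$

Taking orthogonal complements in $\mathcal X$, define
$$\mathcal G=(\mathcal W\ominus\mathcal W_0)\times(\mathcal W_h\ominus\mathcal W_0),\qquad\mathsf G\phi=\phi_1+\phi_2\in\mathcal H,\qquad\mathsf J\phi=(\phi_1,-\phi_2).$$
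Then $\|\mathsf G\|\le\sqrt2$. Both $\mathcal W$ and $\mathcal W_h$ contain $\mathcal W_0$, so subtracting the orthogonal projections onto them gives
$$\mathsf A-\mathsf A_h=\mathsf G\mathsf J\mathsf G^*.\tag{5.2}$$

Each $\phi_i$ solves $\operatorname{curl}\operatorname{curl}F+K^2F=0$ in $\Omega'$, and hence is decaying. So $(\mathsf G^*u,\phi)=(u,\mathsf G\phi)$ defines $\mathsf G^*u$ for scattering solutions as well.

Let $v$ be smooth with bounded derivatives near infinity. Integration by parts gives $((1-\chi)v,\phi_i)_{\mathcal X}=0$. Hence $v$ is orthogonal to all $\phi_1$ and $\phi_2$ if it lies locally in $\mathcal W_0$. Conversely, if $v$ lies locally in $\mathcal W_h$ and is orthogonal to all $\phi_2$, then it lies locally in $\mathcal W_0$.

**Lemma 5.1.** *There is a linear map $\mathsf D:\mathbf V\times\mathbf X\to\mathcal G$, independent of $\kappa$, such that $\mathsf G^*u=a(\kappa)\mathsf Dy$ for all the exact solutions of Section 2.3. It satisfies*
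$$\|\mathsf Dy\|\lesssim(1+K^{-1})\,e_K(y).$$
*For edge element pairs, $\|\mathsf Dy\|\lesssim e_K(y)$.*

*Proof.* Let $F_2$ denote the second component of $\phi_2$, and define
$$(\mathsf D(E,\lambda),\phi)=(\ell E,\phi_1+\phi_2)_{\mathcal X}-K^{-2}\langle\lambda,\gamma_t^-F_2\rangle.$$
The exact version of (3.2), with $w=\phi_1+\phi_2$, reads
$$(u,w)_{\mathcal X}=a^{-1}(u,w)+K^{-2}\langle\lambda,\gamma_t^-F_2\rangle.$$
Since $u-\ell E$ lies locally in $\mathcal W_0$, the left side equals $(\ell E,w)_{\mathcal X}$. This proves the identity.

The map $\mathsf D$ vanishes on $\mathbf V_h\times\mathbf X_h$, and $\|\mathsf D(E,\lambda)\|\le\sqrt2\|\ell E\|_{\mathcal X}+\|\lambda\|_{K,\Gamma}$. Lemma 2.1 gives the first bound. For the second, replace $E$ by $E-\Pi E$ and use Lemma 4.1, noting that $\Pi$ is bounded in $\|\cdot\|_K$ uniformly in $K$. ∎

Put
$$\beta^2=\frac{\kappa K^2}{16\pi^3a^2},\qquad Z(a)g=\beta\,\mathsf G^*u_g.$$
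This normalization gives $\beta^2|da|=(2\pi)^{-3}\kappa^2d\kappa$. For $\kappa\in[K,2K]$ we have $\beta^2\lesssim K^3$.

**Lemma 5.2.** *Let $\kappa\notin\mathcal N$, let $u_h$ come from any solution of (3.1), and put $\phi=\mathsf J\mathsf G^*u_h$. Then*
$$u_h-u_g=\mathsf R(a)\mathsf G\phi,\qquad(\mathsf J-\mathsf G^*\mathsf R(a)\mathsf G)\phi=\mathsf G^*u_g.\tag{5.3}$$
*If (3.1) is uniquely solvable, the bounded map $\Phi g=\beta\phi$ satisfies*
$$(\mathsf J-\mathsf G^*\mathsf R(a)\mathsf G)\Phi=Z,\qquad S^*S_h-\mathrm{Id}=-2\pi i\,Z^*\Phi.\tag{5.4}$$

*Proof.* By (3.2), $a(u_h,w)_{\mathcal X}=(u_h,w)$ for decaying $w\in\mathcal W_h$. By the definition of $\phi$, the pair $au_h+\phi_2$ is then orthogonal to $\mathcal W_h\ominus\mathcal W_0$. So it lies locally in $\mathcal W_0$, and $v=au_h+\mathsf G\phi$ lies locally in $\mathcal W$.

Split a compactly supported $w\in\mathcal W$ into decaying parts $w_0\in\mathcal W_0$ and $w_1\in\mathcal W\ominus\mathcal W_0$. Then
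$$(v,w)_{\mathcal X}=a(u_h,w_0)_{\mathcal X}+(\phi_1,w_1)_{\mathcal X}=(u_h,w)=a^{-1}(v-\mathsf G\phi,w).$$
Thus $(\mathsf L-\kappa^2)v=-a^{-1}K^2\mathsf G\phi$. The difference $v-au_g$ is radiating, so uniqueness and (5.1) give the first identity in (5.3). Applying $\mathsf G^*$ gives the second.

Finally, (1.2), (2.2) and (5.1) give
$$((S_h-S)g,Sg')=-\frac{i\kappa K^2}{8\pi^2a^2}(\mathsf G\phi,u_{g'})=-2\pi i\,(\Phi g,Zg').\qquad∎$$

### 5.2. Main results

For $\Lambda\ge4$ define the frequency band, its spectral projection and its approximation error by
$$I=[K/\Lambda,\Lambda K],\qquad\mathsf P=1_I(\sqrt{\mathsf L}),\qquad\mathcal E_K^2=\mathbb M_I\big[e_K(y)^2\big].$$
The number $\mathcal E_K$ involves only exact solutions. It is finite by Lemma 5.9 below. For edge element pairs, sum (2.3) over $f=\mathsf G\phi$, with $\phi$ in an orthonormal basis of $\mathcal G$. Lemma 5.1 then gives
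$$\int_{1/5}^{1/2}\|Z(a)\|_2^2\,da\le\|\mathsf P\mathsf G\|_2^2\lesssim\mathcal E_K^2.\tag{5.5}$$

For $a\in[\frac15,\frac12]$, the operator $\mathsf A-a$ is invertible on $\ker\mathsf P$, with inverse of norm at most $8$. We split the operator in (5.4) as
$$\mathsf J-\mathsf G^*\mathsf R(a)\mathsf G=\mathsf Y(a)-\mathsf T(a),$$
where
$$\mathsf Y(a)=\mathsf J-\mathsf G^*(\mathsf A-a)^{-1}(1-\mathsf P)\mathsf G,\qquad\mathsf T(a)=\mathsf G^*\mathsf P(\mathsf A-a+i0)^{-1}\mathsf P\mathsf G.$$
The last limit exists strongly when $\kappa\notin\mathcal N$.

The main theorem rests on two propositions, proved in Sections 5.3 and 5.4. The first says that the part outside the band is stable up to a Hilbert–Schmidt defect. It also fixes $\Lambda$.

**Proposition 5.3.** *There are constants $\Lambda\ge4$ and $c,C_0>0$ with the following property. For every $K>0$, every edge element pair with $Kh\le c$ and every $a\in[\frac15,\frac12]$, there is an operator $\mathsf B(a):\mathcal G\to\mathcal H\times\mathcal H$ such that*
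$$\|\phi\|\le C_0\big(\|\mathsf Y(a)\phi\|+\|\mathsf B(a)\phi\|\big)\quad\forall\phi\in\mathcal G,\qquad\|\mathsf B(a)\|_2\lesssim\|\mathsf P\mathsf G\|_2.$$

The second says that, on average, the part inside the band is large in only few directions.

**Proposition 5.4.** *Let $A$ be self-adjoint and let $Q$ be Hilbert–Schmidt. Suppose that $T(a)=Q^*(A-a+i0)^{-1}Q$ exists as a strong limit for almost every $a$ in an interval $J$. Then*
$$\int_J\nu(s;T(a))\,da\le\frac{2\pi}{s\log2}\|Q\|_2^2\qquad\text{for all }s>0.$$

**Theorem 5.5.** *For every $K>0$ and every edge element pair with $Kh\le c$,*
$$\frac1K\int_K^{2K}\|S(\kappa)-S_h(\kappa)\|_1\,d\kappa\le C\,\mathcal E_K^2.\tag{5.6}$$
*Moreover, for all $\kappa\in[K,2K]$ outside a set of measure at most $CK\mathcal E_K^2$,*
$$|((S-S_h)g,Sg')|\le CK^3e_K(y_g)\,e_K(y_{g'})\qquad\text{for all }g,g'.\tag{5.7}$$
*The constants $c$, $C$ and $\Lambda$ depend only on $\Omega$, $\Theta$, $\alpha$, $p$ and the shape regularity.*

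*Proof.* Discard $\mathcal N$ and the exceptional set of Lemma 3.1. Put $s=1/(4C_0)$ and
$$m(a)=\nu(s;\mathsf T(a))+\nu(s;\mathsf B(a)).$$
On a closed subspace of $\mathcal G$ of codimension at most $m(a)$, both $\mathsf T(a)$ and $\mathsf B(a)$ have norm at most $s$. On this subspace Proposition 5.3 gives
$$\|\phi\|\le2C_0\|(\mathsf Y(a)-\mathsf T(a))\phi\|.\tag{5.8}$$
Its preimage $\mathcal L$ under $\Phi$ has codimension at most $m(a)$. By (5.4), $\|\Phi g\|\le2C_0\|Zg\|$ for $g\in\mathcal L$.

On $\mathcal L$ we use the factorization (5.4). On $\mathcal L^\perp$ we use only $\|S-S_h\|\le2$. This gives
$$\|S-S_h\|_1\le4\pi C_0\|Z(a)\|_2^2+2m(a).\tag{5.9}$$
Apply Proposition 5.4 with $Q=\mathsf P\mathsf G$, and note that $\nu(s;\mathsf B)\le s^{-2}\|\mathsf B\|_2^2$. We obtain
$$\int_{1/5}^{1/2}m(a)\,da\lesssim\|\mathsf P\mathsf G\|_2^2.$$
Integrating (5.9) and using (5.5) proves (5.6).

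The same bound shows that the frequencies with $m(a)\ge1$ have measure $\lesssim K\mathcal E_K^2$. At all others $\mathcal L$ is the whole space, and (5.7) follows from (5.4) and Lemma 5.1. ∎

Call the setting *piecewise smooth* if the following conditions hold:

- The surface $\Gamma$ and the material interfaces form a finite family of disjoint smooth closed surfaces.
- The coefficients are smooth on the closure of each piece.
- The meshes resolve the interfaces.
- The derivatives of $\Theta$ up to order $p+1$ are uniformly bounded on each element.

**Corollary 5.6.** *Under the hypotheses of Theorem 5.5,*
$$\frac1K\int_K^{2K}\|S-S_h\|_1\,d\kappa\le CK^3\eta_K^2,$$
*where the relative approximation error $\eta_K$, defined in Section 5.5, has the following properties.*

1. *For arbitrary coefficients and every $K_0>0$, $\sup_{0<K\le K_0}\eta_K\to0$ as $h\to0$.*
2. *In the piecewise smooth setting, $\eta_K\le C'((1+K)h)^p$ with $C'$ independent of $K$ and $h$.*

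Since $\|S-S_h\|_2^2\le2\|S-S_h\|_1$, the second case gives, for $K\ge1$ and incident plane waves,
$$\frac1K\int_K^{2K}\int_{\mathbb S^2}\sum_\tau\|E_\infty-E_{h,\infty}\|_{L^2(\mathbb S^2)}^2\,d\theta\,d\kappa\le C''K(Kh)^{2p}.$$

**Theorem 5.7.** *There is a constant $\kappa_0>0$ such that (3.1) is uniquely solvable for every edge element pair and every $0<\kappa\le\kappa_0$. Its solution satisfies*
$$\|y_g-y_h\|_\kappa\lesssim e_\kappa(y_g),\qquad\|S-S_h\|_1\lesssim\kappa^3\int_{\mathbb S^2}\sum_\tau e_\kappa(y(\kappa,\theta,\tau))^2\,d\theta.$$

For the last result, let $\mathcal Y$ be a separable Hilbert space continuously embedded in $\mathbf V\times\mathbf X$, with orthonormal basis $(\psi_j)$. Put
$$\sigma_h^2=\sum_je_K(\psi_j)^2,\qquad M(\kappa)=\sup_{\|g\|=1}\|y_g\|_{\mathcal Y}.$$

**Theorem 5.8.** *Let $\mathbf V_h$ and $\mathbf X_h$ be arbitrary finite-dimensional subspaces with $\sigma_h<\infty$. Let $K>0$ and $0<\delta<1$. For all $\kappa\in[K,2K]$ with $M(\kappa)<\infty$, outside a set of measure at most $\delta K$,*
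$$\|S(\kappa)-S_h(\kappa)\|\le\frac{C}{\delta}\,K(1+K)^2M(\kappa)^2\sigma_h^2.$$
*Here $C$ depends only on $\Omega$ and $\alpha$. Moreover, $S_h\to S$ locally in measure on $(0,\infty)$ along every asymptotically dense sequence of subspaces.*

**Remark 3.** In the piecewise smooth setting without interior interfaces, let $\mathbf V_h$ consist of continuous vector Lagrange elements of degree $p$, and let $\mathbf X_h=n\times\mathbf V_h$. Take $\mathcal Y=H^N(\Omega)^3\times(n\times H^N(\Omega)^3)$ with $N\ge p+3$. The embedding $H^N\subset H^{p+1}$ is Hilbert–Schmidt, so $\sigma_h=O(h^p)$.

For $h=2^{-j}$ choose $\delta=j^{-2}$. The Borel–Cantelli lemma gives $\|S-S_h\|=O(h^{2p}\log^2h)$ at almost every frequency, whether or not these spaces have spurious modes.

### 5.3. Stability outside the band

*Proof of Proposition 5.3.* We first show that an approximate discrete mode cannot be orthogonal to the band, up to a defect.

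Let $x\in\ker\mathsf P$, $v=\mathsf A_hx$ and $r=v-ax$. Then $\|v\|_{\mathcal X}\le\|x\|$. For $w\in\mathcal W_h$, the definition of $\mathsf A_h$ gives
$$(1-a)(x,w)=(r,w)+K^{-2}(\mathsf dv,\mathsf dw).$$
Therefore
$$|(x,w)|\le2\|r\|\,\|w\|+2K^{-1}\|x\|\,\|\mathsf dw\|.\tag{5.10}$$

Split $v=v_0+v_1+v_2$ by Lemma 4.2. Let $\mathsf P_<$ and $\mathsf P_>$ be the spectral projections of $\sqrt{\mathsf L}$ for $[0,K/\Lambda)$ and $(\Lambda K,\infty)$. Choose
$$w=v_1+\widetilde\Pi\mathsf P_<v_0\in\mathcal W_h.$$
Since $v_0=\widetilde\Pi v_0$, we have
$$v-w=v_2+\widetilde\Pi\mathsf Pv_0+\widetilde\Pi\mathsf P_>v_0.$$
Lemmas 4.1 and 4.2 and the spectral theorem give, with constants independent of $\Lambda$,
$$\|w\|\lesssim\|x\|,\qquad\|\mathsf dw\|\lesssim\frac K\Lambda\|x\|,\qquad\|v-w\|\lesssim\|\mathsf Pv_0\|+\Big(Kh+\frac1\Lambda\Big)\|x\|.$$

Now $a\|x\|^2=(x,w)+(x,v-w)-(x,r)$. Also $\mathsf Pv_0=\mathsf P(r-v_1-v_2)$, because $\mathsf Px=0$. Together with (5.10), this yields
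$$\|x\|\lesssim\|r\|+\|\mathsf Pv_1\|+\Big(Kh+\frac1\Lambda\Big)\|x\|.$$
Fix $\Lambda$ large and $c$ small, so that the last term can be absorbed.

Since $v_1\in\mathcal W_h$ and $\mathsf dv_1=0$, we have $\mathsf A_hv_1=v_1$. By (5.2), $(1-\mathsf A)v_1=-\mathsf G\mathsf J\mathsf G^*v_1$. On the range of $\mathsf P$ we have $1-\mathsf A\ge(1+\Lambda^2)^{-1}$. The map $\mathsf Nx=\mathsf J\mathsf G^*v_1$ is linear with $\|\mathsf N\|\lesssim1$, and we have proved
$$\|x\|\lesssim\|(\mathsf A_h-a)x\|+\|\mathsf P\mathsf G\mathsf Nx\|\qquad\forall x\in\ker\mathsf P.\tag{5.11}$$

Given $\phi\in\mathcal G$, take $x=(\mathsf A-a)^{-1}(1-\mathsf P)\mathsf G\phi$. Then $\mathsf G^*x=\mathsf J\phi-\mathsf Y(a)\phi$. Hence, using (5.2) again,
$$\|\phi\|\le\|\mathsf Y(a)\phi\|+\sqrt2\|x\|,\qquad(\mathsf A_h-a)x=\mathsf G\mathsf J\mathsf Y(a)\phi-\mathsf P\mathsf G\phi.$$
So (5.11) proves the proposition with $\mathsf B(a)\phi=(\mathsf P\mathsf G\phi,\mathsf P\mathsf G\mathsf Nx)$. ∎

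### 5.4. Counting inside the band

The following determinant argument is classical in the theory of operator-valued Herglotz functions; compare [15, 25].

*Proof of Proposition 5.4.* For $\operatorname{Im}z<0$, the operator $T(z)=Q^*(A-z)^{-1}Q$ is of trace class and $\operatorname{Im}T(z)\le0$. Hence
$$(1+iT/s)^*(1+iT/s)\ge1+T^*T/s^2.$$
It follows that $f(z)=\log|\det(1+iT(z)/s)|$ is harmonic in the lower half-plane, and that
$$f(z)\ge\tfrac12\log2\cdot\nu(s;T(z))\ge0.$$
Also $f(-it)\le\|T(-it)\|_1/s\le\|Q\|_2^2/(st)$ for $t>0$. By Herglotz's theorem, $f$ is the Poisson integral of a measure of mass at most $\pi\|Q\|_2^2/s$. So
$$\int_{\mathbb R}f(a-it)\,da\le\frac\pi s\|Q\|_2^2\qquad\text{for every }t>0.$$

The function $\nu(s;\cdot)$ is lower semicontinuous under strong convergence, because strong convergence is uniform on the unit sphere of a finite-dimensional subspace. Fatou's lemma completes the proof. ∎

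### 5.5. Convergence rates

For a cavity mode $F$, put $U=(F,\operatorname{curl}F/i\kappa)$ in $\Omega$ and $U=0$ outside. Let $\eta_K$ be the supremum of $e_K(y)/\|U\|_B$ over the solutions occurring in $\mathbb M_I$. Then
$$\mathcal E_K^2\le\eta_K^2\,\mathbb M_I\big[\|U\|_B^2\big],$$
and $\eta_K\lesssim1$ by the estimate (2.4), which also holds for cavity modes. Individual solutions may be very large, but their spectral sum is not.

**Lemma 5.9.** *For all $K>0$, $\mathbb M_I[\|U\|_B^2]\lesssim K^3$.*

*Proof.* The number of cavity frequencies in $(0,\Lambda K]$ is $\lesssim K^3$, by Weyl's law on Lipschitz domains [5].

The operator $\mathsf M=\mathsf m^{-1}\mathsf C$ is self-adjoint in $L^2(\mathbb R^3;\mathsf m\,dx)$. Let $\mathsf Q=1_I(\mathsf M)$ and $X=1_B\mathsf Q$. The map
$$E\mapsto2^{-1/2}(E,-i\mu^{-1}\operatorname{curl}\mathsf L^{-1/2}E)$$
takes the band subspace of the first summand of $\mathsf L$ unitarily onto the range of $\mathsf Q$. By (2.3), it remains to show that $\|X\|_2^2\lesssim K^3$.

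Let $\mathbb P$ be the unweighted orthogonal projection onto solenoidal fields. If $U$ is in the range of $\mathsf Q$, then $\mathsf mU$ is solenoidal. Testing this with the gradient $(1-\mathbb P)U$ gives $\|(1-\mathbb P)U\|\lesssim\|\mathbb PU\|_\Omega$. Hence
$$\|XU\|\lesssim\|1_B\mathbb P\mathsf QU\|.\tag{5.12}$$

Let $R=(\mathsf C-iK)^{-1}\mathbb P$. This is a Fourier multiplier whose symbol is bounded by $(K^2+|\xi|^2)^{-1/2}$. From $\mathsf C=\mathsf m\mathsf M$ we get
$$\mathbb PU=R(\mathsf M-iK)U+R(\mathsf m-1)\mathsf MU.$$
Since $R=R\mathbb P$, we can insert this identity into its own first term. The result is
$$1_B\mathbb P\mathsf Q=L_2b_0+L_1(\mathsf m-1)Xb_1+L_2(\mathsf m-1)Xb_2,\qquad L_j=1_B(KR)^j,\tag{5.13}$$
where the $b_j$ are functions of $\mathsf M$ with $\|b_j\|\lesssim1$.

By Plancherel's theorem,
$$\|L_2\|_2^2\lesssim K^4\int_{\mathbb R^3}(K^2+|\xi|^2)^{-2}d\xi\lesssim K^3.$$
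Both $L_j$ are contractions. By Sobolev's inequality they map $L^2$ to $H^1(B)$ with norm $\lesssim K$, so $\nu(s;L_j)\lesssim(K/s)^3$. In particular they belong to the Schatten class of order four. By (5.12) and (5.13), so does $X$. A second application shows that $X$ is Hilbert–Schmidt.

In the last two terms of (5.13), split $L_j$ into a part of norm at most $s$ and a part of rank $\nu(s;L_j)$. This gives
$$\|X\|_2\lesssim K^{3/2}+s\|X\|_2+(K/s)^{3/2}.$$
A small fixed $s$ proves the lemma. ∎

*Proof of Corollary 5.6.* The inequality follows from Theorem 5.5 and Lemma 5.9. It remains to estimate $\eta_K$.

For a solution of (1.1) with $\kappa\in I$, the commuting projections on the respective meshes give
$$e_K(y)\lesssim\|(1-\Pi)E\|+\|(1-\Pi^{\rm div})\mu H\|+\|(1-\Pi)H\|+\|(1-\Pi^{\rm div})\epsilon E\|.\tag{5.14}$$
The same holds for cavity modes, with $\epsilon=\mu=1$.

Let $K\le K_0$ and $\|U\|_B\le1$. For solutions of (1.1), the curls are bounded in $L^2(B)$ and $\operatorname{div}\mathsf mU=0$. Only finitely many cavity modes occur. By the Maxwell compactness theorem [24], the restrictions $U|_\Omega$ form a precompact set in $L^2(\Omega)$. The projections converge strongly to the identity, hence uniformly on this set. This proves the first assertion.

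In the piecewise smooth setting, Weber's theorem [27] bounds the piecewise $H^{j+1}$ norm of a field by its $L^2$ norm and the piecewise $H^j$ norms of its curl and its weighted divergence. It applies when the tangential or the conormal trace vanishes on the outer boundary. Using it $p$ times, with nested cut-offs in $B$ or directly in the cavity, gives
$$\|U\|_{H^p_{\rm pw}(\Omega)}\le C'(1+K)^p\|U\|_B.$$
The standard interpolation estimates on curved elements (see [8]), together with $\kappa h\lesssim1$, bound each term of (5.14) by a constant times $h^p\|U\|_{H^p_{\rm pw}(\Omega)}$. This proves the second assertion. ∎

### 5.6. Low frequencies

*Proof of Theorem 5.7.* Take $K=\kappa$, so that $a=\frac12$. Since $h\le\operatorname{diam}\widehat\Omega$, we can choose $\kappa_0$ so that $Kh\le c$ and $2\Lambda K<\kappa_*$.

The band then contains no eigenvalues. By (2.4), Lemma 2.2 and (5.5), we have $\|\mathsf B(a)\|\lesssim K^{3/2}$. By (2.3) and Lemma 5.1, the band part of $\mathsf R(a)\mathsf G\phi$ is
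$$x_I=\int_I\frac{a(k)}{a(k)-a+i0}\,u_{g(k)}(k)\,\frac{k^2dk}{(2\pi)^3},\qquad g(k)=Y(\bar k)^*\mathsf D^*\phi.$$
The vector $\mathsf T(a)\phi$ is given by the same integral, with $u_{g(k)}(k)$ replaced by $a(k)\mathsf DY(k)g(k)$.

By Lemma 2.2, we may replace the segment $[K/2,3K/2]$ by a semicircle in the lower half-plane. On the new contour, $|a(k)|\lesssim1$ and $|a(k)-a|\gtrsim1$. Write $\mathcal X(B)$ for the norm of $\mathcal X$ restricted to $B$. Then
$$\|\mathsf T(a)\phi\|+\|x_I\|_{\mathcal X(B)}\lesssim K^3\|\phi\|.$$
After decreasing $\kappa_0$, we have $m(a)=0$, and (5.8) holds on all of $\mathcal G$. By (5.3), every solution of (3.1) therefore satisfies $\|\phi\|\lesssim e_K(y_g)$. For $g=0$ this gives $\phi=0$ and $u_h=0$, so (3.1) is uniquely solvable. The bound on $S-S_h$ is now (5.9).

The other part of the error is $x=(\mathsf A-a)^{-1}(1-\mathsf P)\mathsf G\phi$. It satisfies $ax=\mathsf Ax-\mathsf G\phi+\mathsf P\mathsf G\phi$, so $\|x\|_{\mathcal X}\lesssim\|\phi\|$. Hence $(E_e,F_e)=u_h-u_g$ satisfies
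$$\|(E_e,F_e)\|_{\mathcal X(B)}\lesssim e_K(y_g).$$

It remains to bound $\lambda_h-\lambda=\gamma_R^+F_e-\gamma_R^-F_e$. By (2.1), $\|\gamma_R^-F_e\|_{K,\Gamma}\le\|F_e\|_K$. For $E'\in\mathbf V$ put $E''=\mathsf E(E'-\Pi E')$. The first line of (3.1) and Green's formula in $\Omega'$ give
$$\begin{aligned}\langle\gamma_R^+F_e,\gamma_tE'\rangle={}&\kappa^2(\epsilon E_e,\Pi E')_\Omega-(\mu^{-1}\operatorname{curl}E_e,\operatorname{curl}\Pi E')_\Omega\\&+(\operatorname{curl}F_e,\operatorname{curl}E'')_{\Omega'}-\kappa^2(F_e,E'')_{\Omega'}.\end{aligned}$$
By Lemmas 2.1 and 4.1, the modulus of this expression is $\lesssim K^2e_K(y_g)\|E'\|_K$. ∎

### 5.7. Arbitrary subspaces

*Proof of Theorem 5.8.* Let $\kappa\notin\mathcal N$ be such that (3.1) is uniquely solvable. We first check limiting absorption for $\mathsf A_h$.

Let $f=(f_1,f_2)$ be decaying. In (3.1), replace $E^i_g$ by the radiating vacuum field with source $f_2$, and put $(\epsilon f_1,E')_\Omega$ on the right of the first line. For $k$ near $\kappa$ with $\operatorname{Im}k>0$, the resulting pair $u\in\mathcal W_h$ satisfies
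$$(\mathsf du,\mathsf dw)-k^2(u,w)=(f,w)\qquad\forall w\in\mathcal W_h.$$
Thus $(\mathsf A_h-z)^{-1}f=-z^{-1}f-z^{-2}K^2u$ for $z=a(k)$. The matrix of (3.1) stays invertible as $k\to\kappa$, so $u$ converges in the weighted $L^2$ space. Hence $\mathsf T_h(a)=\mathsf G^*(\mathsf A_h-a+i0)^{-1}\mathsf G$ exists as a strong limit.

By (5.2) and the resolvent identity, $\mathsf J+\mathsf J\mathsf T_h(a)\mathsf J$ is the inverse of $\mathsf J-\mathsf G^*\mathsf R(a)\mathsf G$. Let $D$ be the restriction of $\mathsf D$ to $\mathcal Y$. Lemma 5.1 gives
$$\|D\|_2\lesssim(1+K^{-1})\sigma_h,\qquad Z=\beta a\,DY(\kappa).$$
Now (5.4) yields
$$\|S-S_h\|\lesssim K^3M(\kappa)^2\big(\|D\|^2+\|D^*\mathsf J\mathsf T_h(a)\mathsf JD\|\big).$$
Apply Proposition 5.4 with $A=\mathsf A_h$ and $Q=\mathsf G\mathsf JD$. It shows that the last norm is $\lesssim\|D\|_2^2/\delta$ outside a set of frequencies of measure at most $\delta K$. This proves the estimate.

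For the last assertion, let $J\subset[K,2K]\setminus\mathcal N$ be a compact interval. By Lemma 2.2, $Y$ is continuously differentiable on $J$ in the Hilbert–Schmidt norm. So the operator
$$(f_0,f_1)\mapsto\int_J\big(Y(k)f_0(k)+Y'(k)f_1(k)\big)\,dk$$
is Hilbert–Schmidt from $L^2(J;L^2_t(\mathbb S^2))^2$ to $\mathbf V\times\mathbf X$. Let $\mathcal Y$ be its range, with the quotient norm.

By the fundamental theorem of calculus, $M$ is bounded on $J$. Since $\sum_j\|\psi_j\|_K^2<\infty$, dominated convergence gives $\sigma_h\to0$ along any asymptotically dense sequence. The estimate then gives convergence in measure on $J$. This suffices, because $\mathcal N$ is locally finite. ∎

## 6. Conclusion

The symmetric coupling with edge elements obeys a single error bound, (5.6), from the static limit to arbitrarily high frequency. The bound needs no information about the resonances of the body or of the discretization. At low frequency it holds pointwise and extends to the fields, for every topology. The forbidden frequencies of the coupling enter only through the approximation errors of the cavity modes. Without commuting projections, second-order convergence of the scattering matrix persists in measure.

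The results have three limitations. At high frequency they control the scattering matrix in the mean, and give no bound at a prescribed frequency or for the field inside a resonating body. We have not proved a matching lower bound. Absorbing and dispersive materials would require a substitute for the spectral projection $\mathsf P$ and are not covered.
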